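\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cc}{\mathfrak c}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\title[CMC foliations of rough initial data]{Constant mean curvature foliations of rough asymptotically flat initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the end of an $n$-dimensional asymptotically flat initial data set with nonzero mass is foliated by constant mean curvature spheres when the metric is only of weighted Sobolev class $W^{2,p}$, with $p>n/2$. This covers the vacuum data in Bartnik's phase space, and extends results of Huisken--Yau, Nerz and Eichmair--Koerber which assume pointwise decay of two or more derivatives of the metric. The leaves are unique among nearly round hypersurfaces enclosing the origin, and they are stable exactly when the mass is positive. A scalar flat example shows that, in dimension three, the theorem fails for $p=3/2$.
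\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with closed hypersurfaces of constant mean curvature (CMC) in initial data sets for the Einstein equations whose decay at infinity is only known in the following integral sense.

\begin{dfn}\label{sobolev}
Let $n\ge3$, $\frac n2<p<\infty$ and $\tau>\frac{n-2}2$. If $n=3$ and $p\le 2$, we also allow $\tau=\frac12$. An $n$-manifold $M$ with a continuous Riemannian metric $g$ and a symmetric $2$-tensor $K$ is a \emph{$W^{2,p}_{-\tau}$-asymptotically flat initial data set} if the complement of a compact set can be identified with $\{x\in\R^n:|x|>1\}$ in such a way that
\begin{equation}\label{decay}
\sum_{k=0}^2|x|^{\tau+k}|\partial^k(g-\delta)|+\sum_{k=0}^1|x|^{\tau+k+1}|\partial^kK|\in L^p\big(|x|^{-n}dx\big),
\end{equation}
and the energy density $\varrho=R-|K|^2+(\tr_gK)^2$ is continuous, integrable and $o(|x|^{-n})$. Here $\delta$ is the Euclidean metric and $R$ is the scalar curvature of $g$.
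\end{dfn}

Spaces of this type are the usual setting for the theory of the mass \cite{bartnik86} and of the constraint equations \cite{maxwell}. For instance, the vacuum data with $n=3$, $p=2$ and $\tau=\frac12$ form the constraint manifold in Bartnik's phase space \cite{bartnik05}. The ADM mass is given by
\begin{equation}\label{mass}
m=\lim_{r\to\infty}\frac1{2(n-1)|\Sph|}\int_{|x|=r}(\partial_ig_{ij}-\partial_jg_{ii})\frac{x^j}{r},
\end{equation}
where $\Sph$ is the unit sphere of $\R^n$.

Huisken and Yau \cite{huiskenyau} discovered that an end which is asymptotic to a Schwarzschild metric of positive mass carries a canonical foliation by stable CMC spheres, and used it to define a center of mass. The hypotheses were relaxed by Ye \cite{ye}, Metzger \cite{metzger} and Huang \cite{huang}, among others. The most general existence results, see the survey \cite{cedmet}, are those of Nerz \cite{nerz} for $n=3$ and of Eichmair and Koerber \cite{ek} for all $n$. They give the following statement.

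\begin{thm}\label{known}
Let $g$ be a smooth metric on $\{|x|>1\}$ with $m\ne0$ and $R=O(|x|^{-n-\kappa})$ for some $\kappa>0$. Suppose that $\partial^k(g-\delta)=O(|x|^{-\tau-k})$, with $\tau>\frac{n-2}2$, for $k\le2$ if $n=3$ and for $k\le3$ if $n>3$. Then a neighbourhood of infinity is foliated by CMC spheres, which are stable if and only if $m>0$.
\end{thm}

In the introduction of \cite{nerz}, Nerz observes that his hypotheses are the pointwise version of Bartnik's, and singles out the passage to the corresponding Sobolev hypotheses as the one weakening that can still be expected. Sobolev bounds on three derivatives of $g$ control the curvature along surfaces, and are within reach of the existing arguments. With two derivatives, as in \eqref{decay}, there is a real obstacle. The Ricci tensor is only in $L^p$, and cannot be restricted to a hypersurface. Thus the usual expression for the linearization of the mean curvature,
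\begin{equation}\label{jacobi}
L=-\Delta-|A|^2-\operatorname{Ric}(\nu,\nu),
\end{equation}
has no meaning, while the proofs of Theorem \ref{known} depend on computing its small eigenvalues, which have size $|m|r^{-n}$ on a sphere of radius $r$. To our knowledge, the problem has remained open even for smooth vacuum data satisfying \eqref{decay}. Our main result solves it.

\begin{thm}\label{main}
Let $(M,g,K)$ be a $W^{2,p}_{-\tau}$-asymptotically flat initial data set with $m\neq0$. Fix $q>n-1$ with $(n-p)q\le(n-1)p$. Then there are embedded spheres $\Sigma_r$, $r\ge r_0$, of class $W^{2,q}$ and with mean curvature $(n-1)/r$, having the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item They foliate a neighbourhood of infinity, and $r^{-1}\Sigma_r\to\Sph$ in $C^1$. The foliation is locally bi-Lipschitz, and it is smooth if $g$ is smooth.
\item The lowest eigenvalue of the stability form of $\Sigma_r$ on functions with zero mean is $(n(n-1)+o(1))\,m\,r^{-n}$.
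\item Let $\Gamma_k$ be CMC hypersurfaces of class $W^{2,q}$. Suppose that, for some $r_k\to\infty$, the hypersurfaces $r_k^{-1}\Gamma_k$ converge in $C^1$ to a round sphere with the origin in its interior. Then $\Gamma_k$ is a leaf for $k$ large.
\item Let $n=3$ and $B>1$. If $r$ is large enough, every embedded stable CMC sphere of class $W^{2,q}$ which lies in $\{r\le|x|\le Br\}$ and encloses the origin is a leaf.
\end{enumerate}
\end{thm}

The stability form of a rough metric is introduced in Definition \ref{form}. Under a parity condition, the barycenters of the leaves converge to the Hamiltonian center of mass, see Proposition \ref{center}. We deduce Theorem \ref{main} from a more general statement, Theorem \ref{general}, which also improves the pointwise theory: \emph{in every dimension, Theorem \ref{known} only needs the bounds with $k\le1$}. As in the previous works, we keep a decay condition on the energy density. We do not address uniqueness without a comparison between inner and outer radius, for which we refer to \cite{qingtian,ma,ek} in the smooth case.

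In dimension three the range of $p$ cannot be enlarged, even if the metric is smooth and decays uniformly.

\begin{thm}\label{sharp}
There is a smooth scalar flat metric $g$ on $\{x\in\R^3:|x|>1\}$, with $m>0$ and $g-\delta=O(|x|^{-1})$, which satisfies \eqref{decay} with $K=0$, $p=\frac32$ and every $\tau<1$, and such that no neighbourhood of infinity is covered by closed connected embedded stable CMC surfaces enclosing the origin.
\end{thm}

Let us describe the proof of Theorem \ref{main}. As in the work of Schoen and Yau \cite{schoenyau}, the Gauss equation replaces the Ricci term in \eqref{jacobi} by the scalar curvatures of $M$ and of the hypersurface. The first is controlled by the Hamiltonian constraint. The second is a divergence up to quadratic terms, and so it is controlled in $W^{-1,q}$ by the trace of the first derivatives of $g$. In this way $L$ is close to its Euclidean counterpart as an operator from $W^{1,q}$ to $W^{-1,q}$. This allows a Lyapunov--Schmidt reduction, as in \cite{ye,ek}, where boundedness is proved in $W^{2,q}$ and contraction in $W^{1,q}$.

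The relation between the small eigenvalues and the mass, known from \cite{huiskenyau,huang,nerz,cedsak} in the pointwise setting, has to be recovered with the same limited information. We show that, on linear functions, the first variation of the stability form with respect to the induced metric only detects the change of area. Since the intermediate hypersurfaces of the reduction are not CMC, a further term appears which contains the oscillation of the mean curvature and may be larger than the mass. This term was identified by Sinestrari and Tenan \cite[Section 3]{sinten}, and we remove it by their observation that a cubic expression in the translational modes integrates to zero at leading order.

The example in Theorem \ref{sharp} contains a sequence of very small copies of non-flat vacuum metrics. A large stable CMC surface cannot cross one of them. This follows from the rigidity of stable minimal surfaces proved by Carlotto, Chodosh and Eichmair \cite{cce}, through a limit argument like the one used in \cite{em,cce} to keep large CMC surfaces away from a compact set.

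\section{Preliminaries}

\subsection{Traces and asymptotic flatness}
We write $N=n-1$ and $\sigma=g-\delta$, and we fix $q\in(N,\infty)$. Quantities computed in the Euclidean metric carry a superscript $e$. For a bounded open set $U\subset\R^n$, $s\ge1$ and $f\in C(\overline U)$, we set
\[
\|f\|_{T^s(U)}=\sup_\lambda\Big(\int_U|f|^s\,d\lambda\Big)^{1/s},
\]
where $\lambda$ ranges over the Radon measures with $\lambda(B_t(x))\le t^N$ for all balls. We denote by $T^s_{\rm loc}$ the completion of the smooth functions with respect to these seminorms. The following properties will be used without further mention.

The norm satisfies H\"older's inequality and controls the $L^s(U)$ norm. It is translation invariant, so mollification does not increase it, up to shrinking $U$. It follows that every element of $T^s_{\rm loc}$ is the limit of its mollifications, and so $T^s_{\rm loc}$ is a subspace of $L^s_{\rm loc}$. Its elements have $L^s$ traces on compact $C^1$ hypersurfaces. In particular, if $X:\Sph\to U$ is continuous and $|X(\omega)-X(\omega')|\ge\frac12|\omega-\omega'|$, then
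\begin{equation}\label{trace}
\|f\circ X\|_{L^s(\Sph)}\le C\|f\|_{T^s(U)}.
\end{equation}
By density, $f\circ X$ varies continuously in $L^s$ under uniform convergence of such maps.

The scalar curvature has the form
\begin{equation}\label{scal}
R=\partial_i\partial_j\sigma_{ij}-\Delta\tr\sigma+\partial_k\big(P^k(\sigma)\partial\sigma\big)+P(\sigma)(\partial\sigma,\partial\sigma),
\end{equation}
where $P^k,P$ are smooth and $P^k(0)=0$. This defines $R$ as a distribution if $g$ is continuous and $\partial g\in L^2_{\rm loc}$. We denote by $g_r$ the rescaled metric with components $g_{ij}(rx)$, and by $R_r$ its scalar curvature.

\begin{dfn}\label{Tq}
A continuous metric $g$ on $\{|x|>1\}$ is \emph{$T^q$-asymptotically flat} if $\partial g\in T^q_{\rm loc}$, $R\in T^{q/2}_{\rm loc}$, the limit \eqref{mass} exists, and
\[
\eps(r):=\|g_r-\delta\|_{C^0}+\|\partial g_r\|_{T^q}+\|R_r\|_{T^{q/2}}^{1/2}=o\big(r^{-\frac{n-2}2}\big),
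\]
where the norms are taken on $\{\frac12<|x|<2\}$.
\end{dfn}

\begin{lem}\label{embedding}
For $q$ as in Theorem \ref{main}, the metric of a $W^{2,p}_{-\tau}$-asymptotically flat initial data set is $T^q$-asymptotically flat. So is a metric satisfying the hypotheses of Theorem \ref{known} only for $k\le1$.
\end{lem}

\begin{proof}
For the local estimate we can lower $p$, and assume that $p<n$ and $q=Np/(n-p)$. The inequality $\int|f|\,d\lambda\le C\int|\partial f|\,dx$ of Meyers and Ziemer \cite{mz}, applied to $|f|^q$ with $f\in C^\infty_c(\R^n)$, gives
\[
\int|f|^q\,d\lambda\le C\|f\|_{L^{np/(n-p)}}^{q-1}\|\partial f\|_{L^p}\le C\|\partial f\|^q_{L^p}.
\]
Thus $W^{1,p}_{\rm loc}\subset T^q_{\rm loc}$, and also $W^{2,p}_{\rm loc}\subset C^0$. By \eqref{decay}, the $W^{2,p}$ norm of $g_r-\delta$ and the $W^{1,p}$ norm of $K_r=rK(r\,\cdot)$ on a fixed annulus are $o(r^{-\tau})$. Since $R_r=|K_r|^2-(\tr K_r)^2+r^2\varrho(r\,\cdot)$, the bound on $\eps(r)$ follows. In the pointwise case this bound is immediate.

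In both cases, summing over dyadic annuli gives $\partial g\in L^2$ and $R\in L^1$ near infinity; for $\tau=\frac12$ we use here that $\ell^p\subset\ell^2$. Since $\int_{|x|=r}|\sigma||\partial\sigma|\to0$, integrating \eqref{scal} shows that the limit \eqref{mass} exists.
\end{proof}

Most of our estimates take place at a single scale. We fix $\theta\in(0,1)$, and we call a metric \emph{$\eps$-flat} if, on the annulus $\mathcal A=\{\frac{1-\theta}4<|x|<4\}$, it has the regularity of Definition \ref{Tq} and satisfies
\[
\|\sigma\|_{C^0}+\|\partial\sigma\|_{T^q}\le\eps,\qquad\|R\|_{T^{q/2}}\le\eps^2.
\]

\noindent\textbf{Conventions on constants.} Unless otherwise stated, the constants denoted by $C$ or implicit in $O(\cdot)$ at a single scale depend only on $n,q,\theta$. The number $\eps$, and the numbers $c_0$ and $\eta$ introduced below, are assumed small in terms of $n,q,\theta$.

\begin{lem}\label{mollify}
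Let $g$ be $\eps$-flat and let $g^t=g*\zeta_t$ be a standard mollification. On each compact subset of $\mathcal A$, the metric $g^t$ is $C\eps$-flat for $t$ small. Moreover, $g^t\to g$ locally uniformly and $\partial g^t\to\partial g$ in $T^q_{\rm loc}$.
\end{lem}

\begin{proof}
Only the bound on the scalar curvature needs a proof, which is a Friedrichs commutator estimate. By \eqref{scal}, the value of $R(g^t)-R*\zeta_t$ at $x$ is
\[
\int\partial_k\zeta_t(x-y)\big[P^k(\sigma^t(x))-P^k(\sigma(y))\big]\partial\sigma(y)\,dy+O\Big(\fint_{B_t(x)}|\partial\sigma|^2\Big).
\]
By the Cauchy--Schwarz and Poincar\'e inequalities, the first term is also bounded by $C\fint_{B_t(x)}|\partial\sigma|^2$. This is an average of translates of $|\partial\sigma|^2$, so its $T^{q/2}$ norm is at most $C\eps^2$.
\end{proof}

The hypersurfaces considered at a single scale lie in a fixed compact subset of $\mathcal A$. Therefore the estimates that we prove for smooth $\eps$-flat metrics apply to $g^t$.

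\subsection{Flux integrals}
For a round sphere $S$ and an affine function $f$ we consider, as in \cite{beig,michel}, the Euclidean integral
\[
\F_S(f)=\frac1{2N|\Sph|}\int_S\big[f(\dv\sigma-d\tr\sigma)-\sigma(\nabla f,\cdot)+\tr\sigma\,df\big](\nu^e).
\]
For an $\eps$-flat metric we set $\mm=\F_\Sph(1)\in\R$ and $\cc=\F_\Sph(x)\in\R^n$. Note that $|\mm|\le C\eps$.

\begin{lem}\label{flux}
\textup{(i)} Let $g$ be $\eps$-flat, and let $S$ be either $\Sph+\xi$ with $|\xi|\le\theta$, or $t\Sph$ with $\frac12\le t\le1$. Then $\F_S(1)=\mm+O(\eps^2)$ and $\F_S(x)=\cc+O(\eps^2)$.

\textup{(ii)} Let $g$ be $T^q$-asymptotically flat with $m\ne0$. Then $g_r$ is $\eps$-flat, where
\begin{equation}\label{regime}
\mm=(1+o(1))\,m\,r^{2-n},\qquad\eps^2+|\cc|=o(|\mm|)\qquad\text{as }r\to\infty.
\end{equation}
\end{lem}

\begin{proof}
(i) The one-form in square brackets has divergence $f(\partial_i\partial_j\sigma_{ij}-\Delta\tr\sigma)$. Suppose first that $g$ is smooth. We integrate between $S$ and $\frac{1-\theta}2\Sph$, substitute \eqref{scal} and integrate the term containing $P^k$ by parts. The two fluxes differ by volume integrals bounded by $|R|+|\sigma||\partial\sigma|+|\partial\sigma|^2$ and by boundary integrals bounded by $|\sigma||\partial\sigma|$. All of these are $O(\eps^2)$. The general case follows from Lemma \ref{mollify}.

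(ii) The assertions on $\mm$ and $\eps$ follow by scaling. By (i), the flux $\F_{r\Sph}(x)$ of the unscaled metric oscillates by $O(r^{n-1}\eps^2)=o(r)$ when the radius ranges in $[\frac r2,r]$. Summing over dyadic scales, we find that it is $o(r)$. Hence $\cc=r^{1-n}\F_{r\Sph}(x)=o(r^{2-n})$.
\end{proof}

\subsection{Round hypersurfaces}
Let $\gamma_0$ and $d\mu_0$ be the standard metric and measure of $\Sph$. We write $\langle\cdot,\cdot\rangle$ for the $L^2(d\mu_0)$ product and $\|\cdot\|_{j,s}$ for the norm of $W^{j,s}(\Sph)$, where $W^{-1,q}$ is the dual of $W^{1,q'}$. Since $q>N\ge2$, the H\"older and Sobolev inequalities give
\begin{equation}\label{product}
\|fv\|_{0,s}\le C\|f\|_{0,q}\|v\|_{1,s},\qquad\|fv\|_{1,s}\le C\|f\|_{1,q}\|v\|_{1,s},\qquad s\in\{q',2,q\}.
\end{equation}
The operator $L_0=-\Delta_{\gamma_0}-N$ has as its kernel the functions $\ell_b(\omega)=b\cdot\omega$, $b\in\R^n$, which satisfy $\langle\ell_b,\ell_c\rangle=\frac{|\Sph|}n\,b\cdot c$. We call a function \emph{balanced} if it is orthogonal to all of them. By elliptic theory, for $j\in\{-1,0\}$ every element of $W^{j,q}$ can be written in a unique way as $L_0v-\ell_a$ with $v$ balanced, and
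\begin{equation}\label{elliptic}
\|v\|_{j+2,q}+|a|\le C\|L_0v-\ell_a\|_{j,q}.
\end{equation}

\begin{dfn}
Let $g$ be $\eps$-flat. Given $|\xi|\le\theta$ and $u\in W^{2,q}(\Sph)$ with $\|u\|_{C^1}\le c_0$, we denote by $\Sigma(\xi,u)$ the image of $X(\omega)=\xi+(1+u(\omega))\omega$. We say that it is \emph{$\eta$-round} if $\eps+\|u\|_{2,q}\le\eta$.
\end{dfn}

We pull back to $\Sph$ the induced metric $\gamma$, the measure $d\mu=J\,d\mu_0$, the outer normal $\nu$, the second fundamental form $A$ and the mean curvature $H=H(\xi,u)$. We write $\mathring A$ for the traceless part of $A$ and $|\Sigma|$ for the area. By \eqref{trace}, $A$ is a well defined element of $L^q$.

\begin{lem}\label{graph}
We have
\begin{equation}\label{Hgraph}
\|H(\xi,u)-N-L_0u\|_{0,q}\le C\eps+C(\eps+\|u\|_{C^1})\|u\|_{2,q}.
\end{equation}
If $\Sigma(\xi,u)$ is $\eta$-round, then
\begin{equation}\label{round}
\|\gamma-\gamma_0\|_{1,q}+\|J-1\|_{1,q}+\|\nu-\omega\|_{1,q}+\|A-\gamma\|_{0,q}\le C\eta.
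\end{equation}
\end{lem}

\begin{proof}
The quantities $\gamma,J,\nu$ are smooth functions of $(\omega,u,\nabla u,\sigma\circ X)$. The tensor $A$ is an affine function of $(\nabla^2u,\partial\sigma\circ X)$, with coefficients depending smoothly on the same variables. For $u=0$ and $\sigma=0$ they take the values of the unit sphere, and $L_0$ is the linearization of the Euclidean mean curvature. Both estimates now follow from Taylor's formula and \eqref{trace}.
\end{proof}

The same description shows that $H(\xi,u)\in L^q$ depends continuously on $u\in W^{2,q}$, and that it is the limit in $L^q$ of the mean curvatures computed with $g^t$.

\section{Spectral theory}

In this section $g$ is an $\eps$-flat metric.

\subsection{The stability form}
If $g$ and $\Sigma$ are smooth, the Gauss equation gives
\[
|A|^2+\operatorname{Ric}(\nu,\nu)=\tfrac12\big(R-R_\gamma+H^2+|A|^2\big),
\]
where $R_\gamma$ is the scalar curvature of $\gamma$. Therefore the following expression agrees in the smooth case with $\int_\Sigma\psi L\phi\,d\mu$.

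\begin{dfn}\label{form}
The \emph{stability form} of a closed hypersurface $\Sigma$ of class $W^{2,q}$ is
\[
Q(\phi,\psi)=\int_\Sigma\Big(\gamma(\nabla\phi,\nabla\psi)+\tfrac12\big(R_\gamma-R-H^2-|A|^2\big)\phi\psi\Big)d\mu,
\]
where $R_\gamma\,d\mu$ is understood as a distribution. A CMC hypersurface is \emph{stable} if $Q(\phi,\phi)\ge0$ for all $\phi\in W^{1,2}$ with $\int\phi\,d\mu=0$.
\end{dfn}

To be explicit, on a round hypersurface we set $k=\gamma-\gamma_0$. As in \eqref{scal}, there are smooth functions $P_0,P_1,P_2$ such that
\begin{equation}\label{weak}
\int R_\gamma f\,d\mu=\int_\Sph\Big(P_1(k)(\nabla k,\nabla f)+\big[P_2(k)(\nabla k,\nabla k)+P_0(k)\big]f\Big)d\mu_0.
\end{equation}
The right-hand side makes sense for $k\in W^{1,q}$. We let $Q_0(\phi,\psi)=\langle L_0\phi,\psi\rangle$.

\begin{prp}\label{expansion}
On an $\eta$-round hypersurface $\Sigma$ we have, for $s\in\{2,q\}$,
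\begin{equation}\label{Qclose}
|Q(\phi,\psi)-Q_0(\phi,\psi)|\le C\eta\|\phi\|_{1,s}\|\psi\|_{1,s'}.
\end{equation}
In addition, for unit vectors $b,c$,
\begin{align}
Q(\ell_b,\ell_c)&=(|\Sph|-|\Sigma|)\,b\cdot c-n\langle H-N,\ell_b\ell_c\rangle+O(\eta^2),\label{Qlin}\\
Q(1,\ell_c)&=-N\int\ell_c\,d\mu-n\langle H-N,\ell_c\rangle+O(\eta^2).\label{Qconst}
\end{align}
\end{prp}

\begin{proof}
Since $|A|^2=|\mathring A|^2+H^2/N$, we can write
\[
Q(\phi,\psi)=Q_\gamma(\phi,\psi)-\int\Big(\frac{R+|\mathring A|^2}2+\frac n{2N}(H^2-N^2)\Big)\phi\psi\,d\mu,
\]
where
\[
Q_\gamma(\phi,\psi)=\int\Big(\gamma(\nabla\phi,\nabla\psi)+\tfrac12(R_\gamma-nN)\phi\psi\Big)d\mu
\]
only depends on the induced metric, and $Q_{\gamma_0}=Q_0$. The functions $R$, $|\mathring A|^2$ and $(H-N)^2$ are $O(\eta^2)$ in $L^{q/2}(\Sph)$. By \eqref{weak}, the difference between $Q_\gamma$ and its first order Taylor polynomial $Q_0+Q'_k$ is bounded by
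\[
C\int_\Sph\Big(|k|^2|\nabla\phi||\nabla\psi|+|k||\nabla k||\nabla(\phi\psi)|+(|k|^2+|\nabla k|^2)|\phi\psi|\Big)d\mu_0.
\]
Using \eqref{product} and \eqref{round}, we obtain
\begin{equation}\label{taylor}
Q(\phi,\psi)=Q_0(\phi,\psi)+Q'_k(\phi,\psi)-n\langle H-N,\phi\psi\rangle+O(\eta^2)\|\phi\|_{1,s}\|\psi\|_{1,s'}.
\end{equation}
For the same reason the two first order terms are bounded by $C\eta\|\phi\|_{1,s}\|\psi\|_{1,s'}$, which proves \eqref{Qclose}.

The linearization of $R_\gamma$ at $\gamma_0$ is $\dv\dv k-\Delta\tr k-(N-1)\tr k$. For smooth $\phi,\psi$, an integration by parts then shows that $Q'_k(\phi,\psi)$ is the $L^2$ product of $k$ with the tensor
\[
\mathsf T=\tfrac12\nabla^2(\phi\psi)-d\phi\odot d\psi+\tfrac12\big[\nabla\phi\cdot\nabla\psi-(2N-1)\phi\psi-\Delta(\phi\psi)\big]\gamma_0.
\]
Here all operations refer to $\gamma_0$, and $d\phi\odot d\psi=\frac12(d\phi\otimes d\psi+d\psi\otimes d\phi)$. We now use the identities
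\[
\nabla^2\ell_b=-\ell_b\gamma_0,\qquad\nabla\ell_b\cdot\nabla\ell_c=b\cdot c-\ell_b\ell_c,\qquad\Delta(\ell_b\ell_c)=2\,b\cdot c-2n\,\ell_b\ell_c.
\]
They give $\mathsf T=-\frac12(b\cdot c)\gamma_0$ for the pair $(\ell_b,\ell_c)$, and $\mathsf T=-\frac N2\ell_c\gamma_0$ for the pair $(1,\ell_c)$. Since $J=1+\frac12\tr k+O(\eta^2)$ and $Q_0(\cdot,\ell_c)=0$, formula \eqref{taylor} yields \eqref{Qlin} and \eqref{Qconst}.
\end{proof}

Estimate \eqref{Qclose} allows us to linearize the mean curvature, at the price of working one derivative lower.

\begin{lem}\label{linearize}
If $\Sigma(\xi,u_0)$ and $\Sigma(\xi,u_1)$ are $\eta$-round and $v=u_1-u_0$, then
\begin{align}
\|H(\xi,u_1)-H(\xi,u_0)-L_0v\|_{-1,q}&\le C\eta\|v\|_{1,q},\label{Hdiff}\\
\big|\,|\Sigma(\xi,u_1)|-|\Sigma(\xi,u_0)|-N\langle v,1\rangle\big|&\le C\eta\|v\|_{1,q}.\label{areadiff}
\end{align}
\end{lem}

\begin{proof}
By approximation we may assume that $g,u_0,u_1$ are smooth. Consider a variation of an $\eta$-round hypersurface with velocity $\dot X=b+v\omega$, where $b\in\R^n$, and write $\dot X=\phi\nu+dX(Y)$. By \eqref{round} and \eqref{product},
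\begin{equation}\label{speed}
\|\phi-\ell_b-v\|_{1,q}+\|Y-\nabla\ell_b\|_{1,q}\le C\eta(|b|+\|v\|_{1,q}).
\end{equation}
The mean curvature varies according to
\begin{equation}\label{Hdot}
\dot H=L\phi+dH(Y).
\end{equation}
Therefore
\begin{equation}\label{Hweak}
\langle\dot H,\psi\rangle=Q(\phi,\psi/J)-\langle H-N,\dv_{\gamma_0}(\psi Y)\rangle.
\end{equation}
If $b=0$, the last term is $O(\eta^2)\|v\|_{1,q}\|\psi\|_{1,q'}$, and \eqref{Qclose} gives
\begin{equation}\label{Hlin}
\|\dot H-L_0v\|_{-1,q}\le C\eta\|v\|_{1,q}.
\end{equation}
The derivative of the area is $\int H\phi\,d\mu=N\langle v,1\rangle+O(\eta)\|v\|_{1,q}$. It remains to integrate along the segment from $u_0$ to $u_1$.
\end{proof}

\subsection{The mass and the small eigenvalues}
Next we express the area deficit in \eqref{Qlin} in terms of the flux.

\begin{lem}\label{moments}
If $\Sigma=\Sigma(\xi,u)$ is $\eta$-round, then
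\begin{equation}\label{monopole}
\langle H-N,1\rangle+|\Sigma|-|\Sph|=-N|\Sph|\,\mm+O(\eta^2).
\end{equation}
If in addition $\xi=0$, then for every unit vector $c$
\begin{equation}\label{dipole}
\langle H-N,\ell_c\rangle=-N|\Sph|\,\cc\cdot c+O(\eta^2).
\end{equation}
\end{lem}

\begin{proof}
We have $\langle L_0u,1\rangle=-N\langle u,1\rangle$ and $\langle L_0u,\ell_c\rangle=0$. By Lemma \ref{linearize}, it is then enough to consider $u=0$, that is, the sphere $S=\Sph+\xi$. Here $H-N=H'+O(|\sigma|^2+|\sigma||\partial\sigma|)$, where the linearization $H'$ with respect to the metric is given by the standard formula
\[
2H'=-(\dv\sigma-d\tr\sigma)(\nu^e)-\tr_S\sigma-\dv_SW,
\]
and $W$ is the tangential part of $\sigma(\nu^e,\cdot)$. Since $|\Sigma|-|\Sph|=\frac12\int_S\tr_S\sigma+O(\eps^2)$, integration and Lemma \ref{flux}(i) give \eqref{monopole}.

For $\xi=0$, we multiply the formula by $\ell_c$ and integrate by parts. Using the identity $W(\nabla\ell_c)-\ell_c\tr_S\sigma=\sigma(c,\nu^e)-\ell_c\tr\sigma$, we find $\langle H',\ell_c\rangle=-N|\Sph|\,\F_\Sph(c\cdot x)$, which proves \eqref{dipole}.
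\end{proof}

\begin{cor}\label{stiffness}
If $\Sigma$ is $\eta$-round and $H=N+\ell_a$ for some $a\in\R^n$, then
\[
Q(\ell_b,\ell_c)=N|\Sph|\,\mm\,b\cdot c+O(\eta^2)|b||c|.
\]
\end{cor}

\begin{proof}
The functions $\ell_a$ and $\ell_a\ell_b\ell_c$ are odd. Hence the terms containing $H$ in \eqref{monopole} and \eqref{Qlin} vanish.
\end{proof}

\begin{prp}\label{spectrum}
Let $\Sigma$ be $\eta$-round with $H=N$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The infimum of $Q(\phi,\phi)/\int\phi^2d\mu$ over the functions with $\int\phi\,d\mu=0$ is $nN\mm+O(\eta^2)$.
\item Suppose that $\eta^2/|\mm|$ is small enough. If $\phi\in W^{1,q}$ satisfies $Q(\phi,\psi)=-N\int\psi\,d\mu$ for all $\psi$, then $\|\phi-1\|_{C^0}\le C(\eta+\eta^2/|\mm|)$.
\end{enumerate}
\end{prp}

\begin{proof}
(i) Write $\phi=t+\ell_b+v$, where $t$ is constant and $v$ is balanced with $\langle v,1\rangle=0$. The constraint implies $|t|\le C\eta(|b|+\|v\|_{0,2})$, and we have $Q_0(v,v)\ge C^{-1}\|v\|^2_{1,2}$. By \eqref{Qclose}, $|Q(\ell_b,t+v)|\le C\eta|b|(|t|+\|v\|_{1,2})$. Corollary \ref{stiffness} and Young's inequality now give
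\[
Q(\phi,\phi)\ge(N|\Sph|\,\mm-C\eta^2)|b|^2+C^{-1}\|v\|^2_{1,2}.
\]
If $v=0$, then $Q(\phi,\phi)=(N|\Sph|\,\mm+O(\eta^2))|b|^2$. The assertion follows, since $|\mm|\le C\eta$ and
\[
\int\phi^2d\mu=(1+O(\eta))\Big(\frac{|\Sph|}n|b|^2+\|v\|_{0,2}^2\Big).
\]

(ii) Write $\phi-1=\ell_b+v$ with $v$ balanced. Then
\[
Q(\ell_b+v,\psi)=-N\int\psi\,d\mu-Q(1,\psi).
\]
The right-hand side is $O(\eta)\|\psi\|_{1,q'}$, so \eqref{Qclose} and \eqref{elliptic} imply $\|v\|_{1,q}\le C\eta(1+|b|)$. For $\psi=\ell_b$, the right-hand side is $O(\eta^2)|b|$ by \eqref{Qconst}, while $|Q(v,\ell_b)|\le C\eta^2(1+|b|)|b|$. By Corollary \ref{stiffness} we obtain $|\mm||b|\le C\eta^2(1+|b|)$. We conclude by the embedding $W^{1,q}\subset C^0$.
\end{proof}

\section{The constant mean curvature foliation}

\subsection{Reduction to the translational modes}
We first solve the equation $H=N$ up to a linear function, and we determine how this function depends on the center.

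\begin{prp}\label{reduction}
Let $g$ be $\eps$-flat. For every $|\xi|\le\theta$ there is a unique pair $(u_\xi,a(\xi))$, with $u_\xi\in W^{2,q}$ balanced and $\|u_\xi\|_{C^1}\le c_0$, such that
\begin{equation}\label{projected}
H(\xi,u_\xi)=N+\ell_{a(\xi)}.
\end{equation}
It satisfies
\begin{gather}
\|u_\xi\|_{2,q}+|a(\xi)|\le C\eps,\qquad\|u_\xi-u_{\xi'}\|_{1,q}\le C\eps|\xi-\xi'|,\label{ubounds}\\
|a(\xi)-a(\xi')-nN\mm(\xi-\xi')|\le C\eps^2|\xi-\xi'|,\qquad|a(0)+nN\cc|\le C\eps^2.\label{abounds}
\end{gather}
Moreover, the solutions for the mollified metrics $g^t$ converge to $(u_\xi,a(\xi))$ in $W^{1,q}\times\R^n$.
\end{prp}

\begin{proof}
By \eqref{elliptic} and \eqref{Hgraph}, any solution satisfies the first estimate in \eqref{ubounds}, since $c_0$ is small. Given a balanced $u$, define $\mathcal Tu$ as the balanced function $v$ such that
\[
L_0v-\ell_a=L_0u-(H(\xi,u)-N)
\]
for some $a$. The solutions of \eqref{projected} are the fixed points of $\mathcal T$. By \eqref{Hgraph}, $\mathcal T$ maps the set of balanced functions with $\|u\|_{2,q}\le C_1\eps$ into itself, if $C_1$ is large and $\eps$ is small. This set is closed in $W^{1,q}$. By \eqref{Hdiff} and \eqref{elliptic}, $\mathcal T$ is a contraction on it for the $W^{1,q}$ norm. This proves existence and uniqueness. The estimate on $a(0)$ is \eqref{dipole}.

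Let $(u^t,a^t)$ be the solution for $g^t$. Applying \eqref{Hdiff} in the metric $g^t$ to $u^t$ and $u_\xi$, we find
\[
\|u^t-u_\xi\|_{1,q}+|a^t-a(\xi)|\le C\|H_{g^t}(\xi,u_\xi)-H_g(\xi,u_\xi)\|_{0,q}\to0.
\]
The fluxes converge as well. It is therefore enough to prove the two Lipschitz estimates when $g$ is smooth.

In this case $u_\xi$ is smooth by elliptic regularity. The linearization of \eqref{projected} with respect to $(u,a)$ is a Fredholm operator of index zero, and it is injective by \eqref{Hlin} and \eqref{elliptic}. By the implicit function theorem, the solution depends smoothly on $\xi$. We differentiate in the direction of a unit vector $b$. With the notation of \eqref{speed}, where $v=\dot u$, equation \eqref{Hdot} becomes
\begin{equation}\label{adot}
\int\ell_{\dot a}\psi\,d\mu=Q(\phi,\psi)+\int d\ell_a(Y)\psi\,d\mu\qquad\text{for all }\psi.
\end{equation}
By \eqref{Qclose} and \eqref{speed}, this implies $\|L_0\dot u-\ell_{\dot a}\|_{-1,q}\le C\eps(1+\|\dot u\|_{1,q}+|\dot a|)$. Hence $\|\dot u\|_{1,q}+|\dot a|\le C\eps$, which completes the proof of \eqref{ubounds}.

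It follows that $\phi-\ell_b$ and $Y-\nabla\ell_b$ are $O(\eps)$ in $W^{1,q}$. We now take $\psi=\ell_c$ in \eqref{adot}, with $|c|=1$. The left-hand side is $\frac{|\Sph|}n\dot a\cdot c+O(\eps^2)$. The last integral is $O(\eps^2)$, because $(\nabla\ell_a\cdot\nabla\ell_b)\ell_c$ is odd. Finally $Q(\phi-\ell_b,\ell_c)=O(\eps^2)$ by \eqref{Qclose}. Corollary \ref{stiffness} then gives $\dot a=nN\mm\,b+O(\eps^2)$, and \eqref{abounds} follows by integration.
\end{proof}

\subsection{Existence and uniqueness of the leaves}
We can now state our result in its general form.

\begin{thm}\label{general}
Let $g$ be $T^q$-asymptotically flat, with $q>n-1$ and $m\neq0$. Then all conclusions of Theorem \ref{main} hold.
\end{thm}

\begin{proof}
We apply Proposition \ref{reduction} to $g_r$. By \eqref{abounds} and \eqref{regime}, the map $\xi\mapsto\xi-a(\xi)/(nN\mm)$ has Lipschitz constant $o(1)$ on $\{|\xi|\le\theta\}$, and it moves the origin by $o(1)$. Thus, for $r$ large, $a$ has a unique zero $\xi(r)$, and $\xi(r)\to0$. We set
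\[
\Sigma_r=r\,\Sigma(\xi(r),u_{\xi(r)}).
\]
This sphere has mean curvature $N/r$ for $g$. By uniqueness, any two values of $\theta$ give the same $\Sigma_r$ for $r$ large. The convergence $r^{-1}\Sigma_r\to\Sph$ follows from \eqref{ubounds}, and part (ii) from Proposition \ref{spectrum}(i) and scaling.

\medskip\noindent\emph{Proof of} (i). For $r$ large we can write $\Sigma_r=\{\Phi(r,\omega)\omega:\omega\in\Sph\}$, where $r^{-1}\Phi(r,\cdot)\to1$ in $C^1$. It is enough to show that
\begin{equation}\label{nested}
\tfrac12(r_2-r_1)\le\Phi(r_2,\omega)-\Phi(r_1,\omega)\le2(r_2-r_1)\qquad\text{for }r_0\le r_1\le r_2.
\end{equation}
Suppose first that $g$ is smooth. The differential of $a$ is invertible by \eqref{abounds}, so $\Phi$ is smooth by the implicit function theorem. Differentiating $H=N/r$ and rescaling, we see that the normal speed $\phi=g(\omega,\nu)\,\partial_r\Phi$ solves $L\phi=-N$ on $r^{-1}\Sigma_r$. By Proposition \ref{spectrum}(ii), $\phi$ is uniformly close to $1$, and so is $g(\omega,\nu)$. This proves \eqref{nested} and shows that the foliation is smooth.

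This argument only requires that $\eps$ and $(\eps^2+|\cc|)/|\mm|$ lie below a fixed threshold for $r\in[r_1,r_2]$. In the general case, by Lemma \ref{mollify} and the convergence of the fluxes, we can choose $r_0$ so that this holds for $g^t$ whenever $r_1\ge r_0$ and $t$ is small, depending on $r_1,r_2$. The leaves of $g^t$ then satisfy \eqref{nested}. For fixed $r$ we have $a^t(\xi(r))\to0$, and so $\xi^t(r)\to\xi(r)$ by \eqref{abounds}. By Proposition \ref{reduction} these leaves converge uniformly to $\Sigma_r$, and \eqref{nested} passes to the limit.

\medskip\noindent\emph{Proof of} (iii). We may assume that the limit is $\Sph+\xi_\infty$, and we choose $\theta\in(|\xi_\infty|,1)$. For $\xi$ near $\xi_\infty$ and $k$ large, we can write $r_k^{-1}\Gamma_k=\Sigma(\xi,u_{k,\xi})$. The maps $\xi\mapsto\int u_{k,\xi}\,\omega\,d\mu_0$ converge uniformly to a map with a nondegenerate zero at $\xi_\infty$. By degree theory they have zeros $\xi_k\to\xi_\infty$. The corresponding functions $u_k$ are balanced and tend to zero in $C^1$.

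Let $H_k$ be the mean curvature of $r_k^{-1}\Gamma_k$ for $g_{r_k}$. By \eqref{Hgraph},
\[
\|H_k-N-L_0u_k\|_{0,q}\le o(1)(1+\|u_k\|_{2,q}).
\]
Integration over $\Sph$ gives the same bound for the constant $|H_k-N|$. Then \eqref{elliptic} shows that $\|u_k\|_{2,q}\to0$, and so $H_k\to N$. Replacing $r_k$ by $Nr_k/H_k$ and choosing the center again, we may assume that $H_k=N$. The uniqueness in Proposition \ref{reduction} gives $u_k=u_{\xi_k}$ and $a(\xi_k)=0$. Hence $\Gamma_k=\Sigma_{r_k}$.

\medskip\noindent\emph{Proof of} (iv). Consider a sequence of such spheres with $r\to\infty$, rescaled to lie in $\{1\le|x|\le B\}$. We denote a term of the sequence by $\Gamma$, and we allow constants to depend on $B$. By (iii), it suffices to show that a subsequence converges in $C^1$ to a round sphere, since the limit will again enclose the origin.

As in \cite{cy}, we test $Q$ with the components of a conformal diffeomorphism $\Gamma\to\Sph$ with zero mean. Such a map exists and is $C^1$, because $\gamma$ is H\"older continuous. The Gauss--Bonnet formula holds by approximation, and we obtain
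\[
\int_\Gamma\big(\tfrac34H^2+\tfrac12|\mathring A|^2+\tfrac12R\big)d\mu\le12\pi.
\]
Let $\Theta$ be the supremum of the Euclidean area ratios $t^{-2}|\Gamma\cap B_t(x)|^e$. By the definition of the trace norms, $\int_\Gamma(|R|+|\partial g|^2)\le C\Theta\eps^2$. We also have $|A-A^e|\le C(\eps|A|+|\partial g|)$. Simon's monotonicity formula \cite{simon} then gives
\[
\Theta\le C\int_\Gamma(H^e)^2d\mu^e\le C(1+\Theta\eps^2),
\]
and so $\Theta\le C$. It follows that $\int(H^e)^2d\mu^e\le16\pi+o(1)$, and by Gauss--Bonnet $\|\mathring A^e\|_{L^2}\to0$. The area of $\Gamma$ lies between two positive constants, and so $H$ is bounded.

We claim that $\|A^e\|_{L^q}$ is bounded. Otherwise, along a subsequence, we can dilate $\Gamma$ by factors tending to infinity so that $\|A^e\|_{L^q}=1$. Since $q>2$, after the dilation we have $\int_\Gamma(|H|^q+|\partial g|^q)\to0$. By Langer's theorem \cite{langer}, each point of $\Gamma$ has a neighbourhood $D$ which is a graph over a disc of fixed radius, with a uniform $C^{1,1-2/q}$ bound. The interior $L^q$ estimate for the mean curvature equation gives, on the part $D'$ lying over the disc of half the radius,
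\[
\int_{D'}|A^e|^q\le C\|A^e\|^q_{L^2(D)}+C\int_D(|H|^q+|\partial g|^q).
\]
Here $\|A^e\|_{L^2(D)}\to0$ uniformly in $D$, because $\mathring A^e$, $H$ and $\partial g$ tend to zero in $L^2(D)$. On the other hand, $\|A^e\|_{L^2(\Gamma)}\le C$. Summing over a cover with bounded overlap we find $1\le o(1)$, and this contradiction proves the claim.

By the compactness theorem of \cite{langer}, a subsequence converges in $C^1$ and weakly in $W^{2,q}$, after reparametrization, to an immersion of the two-sphere with $\mathring A^e=0$. This is a diffeomorphism onto a round sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Lemma \ref{embedding} and Theorem \ref{general}.
\end{proof}

\subsection{The center of mass}
We now identify the center of the foliation, extending results of \cite{huang,nerz,ek}. We set $\hat g_{ij}(x)=g_{ij}(-x)$, and we denote by $\hat R$ the scalar curvature of $\hat g$. For $\tau'=\tau+1$, the hypothesis below is an integral form of the Regge--Teitelboim conditions \cite{rt}.

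\begin{prp}\label{center}
In the setting of Theorem \ref{general}, suppose that $\eps(r)=O(r^{-\tau})$ and that, on $\{\frac12<|x|<2\}$,
\[
\|g_r-\hat g_r\|_{C^0}+\|\partial g_r-\partial\hat g_r\|_{T^q}=O(r^{-\tau'}),\qquad\|R_r-\hat R_r\|_{T^{q/2}}=O(r^{-\tau-\tau'}),
\]
where $\tau,\tau'>0$ and $\tau+\tau'>n-1$. Then the Hamiltonian center of mass $z=m^{-1}\lim_{r\to\infty}\F_{r\Sph}(x)$ exists, and the Euclidean barycenter of $\Sigma_r$ converges to $z$.
\end{prp}

\begin{proof}
Set $\beta=r^{-\tau-\tau'}$. We subtract the identities used in Lemma \ref{flux}(i) for $g_r$ and for $\hat g_r$. The fluxes of $x$ are opposite, and the error terms differ by $O(\beta)$. Hence $\F_{r\Sph}(x)$ oscillates by $O(r^{n-1}\beta)$ on each dyadic interval, and so it converges.

We now work with $g_r$ and $\hat g_r$, and denote by $H$ and $\hat H$ the mean curvature operators for graphs with $\xi=0$. Let $u=u_0$ and $\hat u(\omega)=u(-\omega)$. Then $\hat H(\hat u)=N-\ell_{a(0)}$, and so
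\[
2\ell_{a(0)}=[H(u)-H(\hat u)]+[H(\hat u)-\hat H(\hat u)].
\]
The second bracket is $O(r^{-\tau'})$ in $L^q$. By \eqref{Hdiff} and \eqref{elliptic}, $\|u-\hat u\|_{1,q}=O(r^{-\tau'})$, and the product of the first bracket with $\ell_c$, for $|c|=1$, is $O(\beta)$.

By \eqref{weak}, the coefficients in \eqref{Hweak} are smooth in the metric, at most quadratic in $(\partial g,\nabla^2u)$ and linear in $R$. Hence the linearizations of $H$ and $\hat H$ along the segment from $0$ to $\hat u$ differ by $O(r^{-\tau'})$, as operators from $W^{1,q}$ to $W^{-1,q}$. Together with the computation in Lemma \ref{moments}, this gives
\[
\langle H(\hat u)-\hat H(\hat u),\ell_c\rangle=\langle H(0)-\hat H(0),\ell_c\rangle+O(\beta)=-2N|\Sph|\,\cc\cdot c+O(\beta).
\]
Thus $a(0)=-nN\cc+O(\beta)$. By \eqref{abounds}, $r\xi(r)=r\cc/\mm+O(r^{n-1}\beta)+o(|r\xi(r)|)$, and so $r\xi(r)\to z$.

Finally, let $v=u_{\xi(r)}$. The barycenter of $\Sigma(0,v)$ changes sign when $v$ is replaced by $\hat v$, and it has no linear term in $v$ since $v$ is balanced. By \eqref{ubounds}, it is then bounded by $C\eps\|v-\hat v\|_{1,q}=O(\beta+\eps^2|\xi(r)|)=o(r^{-1})$.
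\end{proof}

\section{The endpoint exponent}

In this section $n=3$. We fix a smooth symmetric tensor $h$, supported in $B_{1/2}$, whose linearized Cotton tensor does not vanish identically. Then $\delta+\alpha h$ is not conformally flat for small $\alpha>0$. Constants now depend on $h$.

We call a CMC surface \emph{strongly stable} if $Q\ge0$ on all functions with compact support, with no condition on the mean. We use three known facts about complete, noncompact, two-sided immersed CMC surfaces.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A stable one in $\R^3$ is a plane \cite{dasilveira}.
\item A strongly stable one in a $3$-manifold with $R\ge0$ is minimal \cite{rosenberg}.
\item Let a metric on $\R^3$ have $R\ge0$, contain no closed minimal surface and be asymptotic to a Schwarzschild metric of positive mass. Then it contains no strongly stable minimal one which does not cross itself \cite[Theorem 1.5]{cce}. The last condition holds for smooth limits of embedded surfaces.
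\end{enumerate}

\begin{lem}\label{particle}
For every small $\alpha>0$ there is $s=s(\alpha)\in(0,1)$ with the following property. Suppose that a Riemannian $3$-manifold contains a coordinate ball $B_1$ on which the metric is scalar flat and equal to $w^4(\delta+\alpha h(x/s))$, with $\frac12\le w\le2$. Then every closed connected embedded two-sided stable CMC surface through the origin is contained in $B_1$.
\end{lem}

\begin{proof}
Suppose that the assertion fails for a sequence $s_k\to0$, with factors $w_k$ and surfaces $\Gamma_k$, and dilate by $1/s_k$. The functions $w_k$ then solve the conformal Laplace equation of $\delta+\alpha h$ on $B_{1/s_k}$, and all their derivatives are uniformly bounded on $B_{1/(2s_k)}$. A subsequence of the metrics converges smoothly to a scalar flat metric $g_\infty=w^4(\delta+\alpha h)$ on $\R^3$.

The function $w$ is bounded, while its Euclidean Laplacian is $O(\alpha)$ and supported in $B_{1/2}$. By Liouville's theorem, $w$ is a positive constant plus the Newtonian potential of $\Delta w$. Hence $g_\infty$ is asymptotic to a Schwarzschild metric, after a constant rescaling of the coordinates, and $|x||\partial g_\infty|\le C\alpha$. For $\alpha$ small, $|x|^2$ is then strictly convex, and there are no closed minimal surfaces. Since $g_\infty$ is not flat, its mass is positive \cite{schoenyau}.

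The second fundamental forms of $\Gamma_k$ are uniformly bounded on $B_{1/(4s_k)}$. Otherwise the usual point selection and blow-up would produce a complete non-flat stable CMC surface in $\R^3$. It would be noncompact, because $\Gamma_k$ is connected and its diameter tends to infinity, and this contradicts (a). So a subsequence of the $\Gamma_k$, based at the origin, converges to a complete noncompact stable CMC surface $\Gamma$ in $(\R^3,g_\infty)$, which has bounded curvature and does not cross itself.

Let $\phi\in C_c^\infty(\Gamma)$. By the curvature bound, for every integer $I$ there are $\chi_1,\dots,\chi_I\in C_c^\infty(\Gamma)$, with supports disjoint from each other and from that of $\phi$, such that $\int\chi_i\,d\mu=1$ and $Q(\chi_i,\chi_i)\le C_\Gamma$, where $C_\Gamma$ is independent of $I$. Testing stability with $\phi-I^{-1}(\int\phi\,d\mu)\sum_i\chi_i$ and letting $I\to\infty$, we find $Q(\phi,\phi)\ge0$. Thus $\Gamma$ is strongly stable. It is minimal by (b), and this contradicts (c).
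\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $j\ge1$ and a small $\alpha>0$, let
\[
p_j=4^je_1,\qquad\alpha_j=4^{-j}\alpha,\qquad s_j=s(\alpha_j),\qquad y_j=(x-p_j)/s_j.
\]
We look for a scalar flat metric $g=w^4\tilde g$ on $\R^3\setminus\{0\}$, where
\[
\tilde g=\delta+\sum_j\alpha_jh(y_j),\qquad w=1+\frac1{2|x|}+\sum_j\alpha_j(Gf_j)(y_j).
\]
Here $(f_j)$ is a bounded sequence in $C^{0,1/2}(\R^3)$ with supports in $\overline B_{1/2}$, and $G$ is the Newtonian potential, with $\Delta Gf=f$. The equation $8\Delta_{\tilde g}w=R(\tilde g)w$ is equivalent to the system
\[
f_j=D_j\big(w(p_j+s_j\,\cdot)\big),\qquad D_j=\alpha_j^{-1}\big(\Delta-\Delta_{\delta+\alpha_jh}+\tfrac18R(\delta+\alpha_jh)\big).
\]
The coefficients of $D_j$ are supported in $B_{1/2}$, and they are bounded together with their derivatives, uniformly in $j$. All terms of $w$ except the $j$-th one are harmonic in $B_1(p_j)$. By the Schauder estimates, the right-hand side of the system is an affine function of $(f_j)$, whose constant part has norm at most $C$ and whose linear part has norm at most $C\alpha$. For $\alpha$ small there is therefore a solution with $\sup_j\|f_j\|_{C^{0,1/2}}\le C$.

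The resulting function $w$ is smooth and positive, and $\frac12\le w\le2$ on each $B_1(p_j)$. By Lemma \ref{particle}, no closed connected embedded stable CMC surface enclosing the origin passes through any of the points $p_j$.

It remains to check the asymptotics. For $k\le2$, the $k$-th derivatives of the $j$-th summands in $\tilde g$ and $w$ are bounded by
\begin{equation}\label{tail}
C\alpha_js_j\,(s_j+|x-p_j|)^{-1-k}.
\end{equation}
On $\{\frac r2<|x|<2r\}$, the summands with $|p_j|\notin[\frac r4,4r]$ contribute $O(r^{-1-k})$ in total. There are at most three other indices $j$, and for them $\alpha_j\le C/r$. By \eqref{tail}, each of these summands is $O(\alpha_j)$ in $L^\infty$, and so are its gradient in $L^3$ and its Hessian in $L^{3/2}$. These three norms are invariant under dilations. Hence, on $\{\frac12<|x|<2\}$,
\[
\|g_r-\delta\|_{C^0}+\|\partial g_r\|_{L^3}+\|\partial^2g_r\|_{L^{3/2}}\le C/r,
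\]
which gives the stated decay.

Finally, by \eqref{tail} the summands with $|p_j|\ge\frac r4$ contribute $O(r^{-1}\log r)$ to the integral in \eqref{mass}. Dominated convergence for the remaining ones shows that the limit exists, and that
\[
m=1-\frac1{2\pi}\sum_j\alpha_js_j\int f_j=1+O(\alpha)>0.\qedhere
\]
\end{proof}

\end{document}
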